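# A short proof of the Dikranjan–Lukács characterizations of quasi-convex sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dikranjan and Lukács characterized the quasi-convex sequences of powers of 2 in the circle and the real line, and of powers of 3 in the circle and the 3-adic integers. We give a short, self-contained proof of all four theorems. In base 2, a rounding argument replaces both the induction in the original proof and the theorem of Dikranjan and de Leo on which that proof rests. In base 3, one telescoping inequality handles the circle and the 3-adic integers together.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$, let $\|u\|$ be the distance from $u$ to the nearest integer, and let $\mathbb J_p$ be the group of $p$-adic integers. A *character* of an abelian topological group $G$ is a continuous homomorphism $G\to\mathbb T$. The *polar* and the *quasi-convex hull* of $E\subseteq G$ are

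$$E^\triangleright=\{\chi:\ \|\chi(e)\|\le\tfrac14\text{ for all }e\in E\},\qquad 
Q(E)=\{x\in G:\ \|\chi(x)\|\le\tfrac14\text{ for all }\chi\in E^\triangleright\}.$$

The set $Q(E)$ is symmetric and contains $E$. We call $E$ *quasi-convex* if $Q(E)=E$. We write $\{0,\pm x_n\}$ for $\{0\}\cup\{\pm x_n:n\ge0\}$.

The following statement collects Theorems A–D of [2].

**Theorem 1 (Dikranjan–Lukács).** *Let $a_0<a_1<\cdots$ be integers, non-negative except possibly in (B), and put $g_n=a_{n+1}-a_n$. Consider the condition*

$$g_n=1\text{ for at most one }n,\text{ and }g_{n+1}\ge3\text{ for that }n.\tag{$*$}$$

- **(A)** *$\{0,\pm2^{-a_n-1}\}$ is quasi-convex in $\mathbb T$ if and only if $a_0>0$ and $(*)$ holds.*
- **(B)** *$\{0,\pm2^{-a_n-1}\}$ is quasi-convex in $\mathbb R$ if and only if $(*)$ holds.*
- **(C)** *$\{0,\pm3^{-a_n-1}\}$ is quasi-convex in $\mathbb T$ if and only if $a_0>0$ and all $g_n\ge2$.*
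- **(D)** *$\{0,\pm3^{a_n}\}$ is quasi-convex in $\mathbb J_3$ if and only if all $g_n\ge2$.*

### Previous proofs and results

The difficult direction is sufficiency. Dikranjan and de Leo [1] proved it in (A) and (B) when all $g_n\ge2$; see [2, Theorem 1.3].

The proof of (A) in [2] takes their theorem as given. It treats the case $a_0=1$, $a_1=2$, proves a lemma on rescaling and adjoining points, and then inducts on the position of the gap $g_n=1$.

Parts (C) and (D) are proved separately in [2]. Each proof first restricts the ternary digits of a point of the hull. It then constructs a character adapted to the first two non-zero digits and estimates its values.

Dikranjan and Lukács later showed that, for primes $p\ge5$, the analogues of (C) and (D) need no conditions [3, Theorems B and C]. They also showed that $\{0,\pm1/(q_0\cdots q_n)\}$ is quasi-convex in $\mathbb T$ for any integers $q_n\ge8$ [4, Theorem F]. This gives a second proof of sufficiency in (C), again using characters adapted to two digits. I know of no other proofs of (A), (B) or (D).

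### What is new

The contribution is a simpler proof of sufficiency, which assumes no earlier result on quasi-convexity.

- **Base 2 (§3).** A point between two consecutive terms is excluded directly, by rounding one real number to an integer. This proves the Dikranjan–de Leo case in a paragraph. The argument is local, so it leaves just two intervals to examine in the general case, and no induction is needed.
- **Base 3 (§4).** A single inequality bounds the sum of the absolute values of all digits by $7/4$. This proves (C) and (D) together, with no analysis of individual digits and no character adapted to a pair of them.

Three further lines of estimates (§6) recover the two theorems quoted from [3] and lower the constant in [4] from 8 to the optimal value 5. The value 5 is announced in the introduction of [4], where its proof is described as "more complicated and longer" and omitted.

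Two ingredients come from [2] and are reproved here. One is the reduction to the tail and the pair of characters in Step 2 of §3, adapted from [2, Proposition 3.1]. The other is the list of obstructions in §5, condensed from [2, §2].

## 2. A lemma on sums

The following fact is folklore.

**Lemma 2.** *Let $\chi_1,\chi_2,\dots$ be a finite or infinite list of characters, with repetitions allowed. If $\sum_i\|\chi_i(x)\|\le\frac14$ for all $x\in E$, then the same holds for all $x\in Q(E)$.*

*Proof.* Each $\chi_i$ lies in $E^\triangleright$, and by the triangle inequality so does each sum $\pm\chi_1\pm\dots\pm\chi_N$. Fix $x\in Q(E)$. A suitable choice of signs shows that the real number $\sigma_N=\sum_{i\le N}\|\chi_i(x)\|$ satisfies $\|\sigma_N\|\le\frac14$. The numbers $\sigma_N$ start at $0$, increase in steps of at most $\frac14$, and avoid $(\frac14,\frac34)$. Hence they never exceed $\frac14$. ∎

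## 3. Sufficiency in base 2

**Proposition 3.** *Let $q_0,q_1,\dots$ be positive multiples of $4$, except that there may be one index $r\ge1$ with $q_r=2$ and $q_{r+1}\ge8$. Put $b_n=q_0\cdots q_n$ and $x_n=1/b_n$. Then $E=\{0,\pm x_n\}$ is quasi-convex in $\mathbb T$.*

*Proof.* We represent points of $\mathbb T$ by numbers in $(-\frac12,\frac12]$ and characters by integers. Put $b_{-1}=1$. Note that $b_n/4$ is a multiple of $b_{n-1}$ whenever $4\mid q_n$.

Lemma 2, applied to $b_0/4$ copies of the identity character, gives $Q(E)\subseteq[-x_0,x_0]$.

**Step 1. If $4$ divides $q_n$ and $q_{n+1}$, then $Q(E)$ misses $(x_{n+1},x_n)$.**

Write a point of this interval as $x=x_n/\theta$, where $1<\theta<q_{n+1}$. Let $k$ be the least integer greater than $\theta$ with $k\not\equiv2\pmod4$. Then

$$k\le q_{n+1}\qquad\text{and}\qquad\theta<k\le\theta+2<3\theta .$$

The integer $t=kb_n/4$ lies in $E^\triangleright$, because

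$$tx_i\in\mathbb Z\quad(i<n),\qquad \|tx_n\|=\Big\|\frac k4\Big\|\le\frac14,\qquad 0<tx_i\le\frac{k}{4q_{n+1}}\le\frac14\quad(i>n).$$

But $tx=k/(4\theta)\in(\frac14,\frac34)$, so $x\notin Q(E)$.

This already proves the proposition when there is no exceptional index.

**Step 2. The exceptional index.**

Suppose that $q_r=2$ and $x\in Q(E)\setminus E$. By Step 1, $|x|<x_{r-1}=2x_r$. In particular, $x$ is not an integer multiple of $x_r$.

By the definition of the hull, $b_rx\in Q(b_rE)$. The set $b_rE$ is the one associated with $q_{r+1},q_{r+2},\dots$, so it is quasi-convex by the case just proved. Thus $b_rx\in b_rE$. Replacing $x$ by $-x$ if necessary, we obtain

$$x\equiv x_n\pmod{x_r}\qquad\text{for some }n>r.$$

Let $d=b_r/8=b_{r-1}/4$, and put

$$t_c=\frac{b_n}4-cd\qquad(c=1,7).$$

Both integers lie in $E^\triangleright$:

- For $i\ge n$ we have $0<t_cx_i<\frac14$, since $b_n/4\ge16d$.
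- For $i<n$ we have $t_cx_i\equiv-c\,dx_i\pmod 1$. Here $dx_i$ is an integer, or $\frac14$, or $\frac18$, or lies in $(0,\frac1{64}]$. In each case $\|c\,dx_i\|\le\frac14$.

Since $b_r$ divides $b_n/4$, we have $t_cx\equiv\frac14-c\,dx\pmod1$. As $|dx|<\frac14$, the choice $c=1$ forces $x\ge0$. Since $x<2x_r$ and $x\ne x_n$, this leaves only $x=x_r+x_n$. But then

$$t_7x\equiv\tfrac38-7dx_n\in\big[\tfrac{17}{64},\tfrac38\big),$$

contradicting $x\in Q(E)$. ∎

**Sufficiency in (A).** Apply Proposition 3 with $q_0=2^{a_0+1}$ and $q_{n+1}=2^{g_n}$.

**Sufficiency in (B).** Dilations are topological automorphisms of $\mathbb R$, so we may assume $a_0=1$. Let $E\subseteq[-\frac14,\frac14]$ be the set in question and let $x\in Q(E)$. The characters $y\mapsto ty$ with $0\le t\le1$ show that $|x|\le\frac14$. By (A), those with $t\in\mathbb Z$ show that $x\in E+\mathbb Z$. Hence $x\in E$.

## 4. Sufficiency in base 3

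We treat two settings at once:

- $G=\mathbb T$ and $S=\{1/(q_0\cdots q_n):n\ge0\}$, where the $q_n\ge2$ are integers;
- $G=\mathbb J_p$ and $S=\{p^{a_n}:n\ge0\}$, where $0\le a_0<a_1<\cdots$.

In both, $S$ is a set of positive rational numbers, with their usual order. For $s\in S$, let $s^+$ be the next larger element of $S$. In the circle, put $s^+=1$ for the largest element. The *ratio* $q(s)=s^+/s$ is an integer.

**Proposition 4.** *If $q(s)\ge9$ for all $s\in S$, then $E=\{0\}\cup S\cup(-S)$ is quasi-convex in $G$.*

*Proof.* Let $\eta_s$ be the character $x\mapsto x/s^+\bmod1$. In $\mathbb T$ this is multiplication by an integer. In $\mathbb J_p$ it means reducing $x$ modulo $s^+$ and then dividing by $s^+$. Put

$$m(s)=\Big\lfloor\frac{q(s)-1}4\Big\rfloor,\qquad F(x)=\sum_{s\in S}m(s)\,\|\eta_s(x)\|.$$

For $e\in S$ we have $\eta_s(e)=0$ whenever $s<e$. Hence

$$F(\pm e)\le\sum_{s\ge e}\frac{q(s)-1}{4}\cdot\frac e{s^+}=\frac14\sum_{s\ge e}\Big(\frac es-\frac e{s^+}\Big)\le\frac14,$$

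as the last sum telescopes. Fix $x\in Q(E)$. By Lemma 2,

$$F(x)\le\tfrac14.\tag{1}$$

Let $\rho(s)$ be a residue of $x$ modulo $s$ of least absolute value. In the circle this is a real number, and we define it for $s=1$ too. In $\mathbb J_p$ it is an integer. In both cases

$$|\rho(s^+)|=s^+\|\eta_s(x)\|.$$

In $\mathbb J_p$, the set $S$ has a least element $s_0$, and $\rho(s_0)=0$. Indeed, the character $y\mapsto y/s_0\bmod 1$ vanishes on $E$, so Lemma 2 applies to infinitely many copies of it.

Define the integer *digits*

$$c_s=\frac{\rho(s^+)-\rho(s)}s .$$

Then $x=\sum_sc_ss$, by telescoping. In the circle, this uses $\rho(1)\equiv x$ and $\rho(s)\to0$ as $s\to0$. In $\mathbb J_p$, it uses $\rho(s_0)=0$ and $\rho(s)\to x$ $p$-adically as $s$ grows.

Every element of $S$, apart from $s_0$ in the $p$-adic case, has the form $s^+$. The triangle inequality and the bound $q(s)\le4m(s)+4$ therefore give

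$$\sum_s|c_s|\ \le\ \sum_s\big(q(s)+1\big)\|\eta_s(x)\|\ \le\ \sum_s\big(4m(s)+5\big)\|\eta_s(x)\|.\tag{2}$$

Finally, $q(s)\ge9$ gives $m(s)\ge2$, so $4m(s)+5\le7m(s)$. By (1) and (2),

$$\sum_s|c_s|\le 7F(x)\le\tfrac74<2 .$$

So at most one digit is non-zero, and that digit is $\pm1$. Thus $x\in E$. ∎

**Sufficiency in (C) and (D).** The ratios are the numbers $3^{g_n}$, together with $3^{a_0+1}$ in (C). All are at least $9$, so Proposition 4 applies.

## 5. Necessity

Let $E$ be one of the four sets in Theorem 1, and let $\chi\in E^\triangleright$ be arbitrary. For each way in which the conditions can fail, we exhibit a point of $Q(E)\setminus E$.

Suppose first that $a_0=0$ in (A) or (C). The first term $h$ is then $\frac12$ or $\frac13$, so $\chi(h)=0$. Hence $h+E\subseteq Q(E)$. The set $h+E$ accumulates at $h$ and $E$ does not, so $Q(E)\ne E$.

From now on we may assume that $a_0>0$ in the circle, so that $E\subseteq[-\frac14,\frac14]$ there. Three cases remain.

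1. **Base 2, two gaps equal to $1$.** There are distinct positive terms $h,h'$ with $2h,2h'\in E$. Then $\|\chi(h)\|\le\frac18$ and $\|\chi(h')\|\le\frac18$. So $h+h'\in Q(E)$.

2. **Base 2, $g_n=1$ and $g_{n+1}=2$.** There are positive terms $h,4h,8h$. The number $u=\|\chi(h)\|$ satisfies $u\le\frac14$ and $\|4u\|\le\frac18$, so $u\in[0,\frac1{32}]\cup[\frac7{32},\frac14]$. Thus $\|5u\|\le\frac14$, and $5h\in Q(E)$.

3. **Base 3, some $g_n=1$.** There are positive terms $h,3h$. The number $u=\|\chi(h)\|$ is rational with denominator a power of $3$, so $u<\frac14$. Now $3u<\frac34$ and $\|3u\|\le\frac14$ force $3u\le\frac14$. So $2h\in Q(E)$.

Viewed as a real number, the point found in each case lies strictly between two consecutive terms. It is therefore not in $E$. This completes the proof of Theorem 1. ∎

## 6. A by-product: ratios at least 5

This section is not needed for Theorem 1. The characters $\chi_s$ below are those used in [4].

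**Theorem 5.** *Proposition 4 remains true with $5$ in place of $9$. It is false with $4$ in place of $9$.*

*Proof.* Let $x\in Q(E)\setminus E$. Inequalities (1) and (2) still hold, and $m(s)\ge1$ gives $\sum_s|c_s|\le9F(x)\le\frac94$. So, up to sign, $x$ is $2s$, $t-s$ or $t+s$, where $s<t$ are in $S$.

The character $\chi_s=\lfloor q(s)/4\rfloor\,\eta_s$ maps $S$ into $[0,\frac14]$. Hence $\chi_s$ and $\chi_t-\chi_s$ lie in $E^\triangleright$. Put $\alpha_s=\lfloor q(s)/4\rfloor/q(s)$. Since all ratios are at least $5$, we have $\frac17\le\alpha_s\le\frac14$, $\ m(s)/q(s)\ge\frac18$ and $s/t\le\frac15$. Therefore

$$\begin{aligned}
\chi_s(2s)&=2\alpha_s\in\big[\tfrac27,\tfrac12\big],\\
(\chi_t-\chi_s)(t-s)&=\alpha_s+\alpha_t\Big(1-\frac st\Big)\in\big[\tfrac9{35},\tfrac12\big],\\
F(t+s)&\ge\frac{m(s)}{q(s)}+\frac{m(t)}{q(t)}\Big(1+\frac st\Big)>\frac14 .
\end{aligned}$$

In each case $x\notin Q(E)$, a contradiction.

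For the second claim, take $G=\mathbb T$, $q_0=5$ and $q_1=4$, so that $\frac15,\frac1{20}\in E$. Every $k\in E^\triangleright$ is congruent to $0,\pm1,\pm4$ or $\pm5$ modulo $20$. Hence $\frac14\in Q(E)\setminus E$. ∎
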